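# Quantum Optical Random Walk: Exact Convergence Rates, Local Limit Law and Single-Coin Simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The approach of a quantized random walk to its ballistic limit law is solved to leading order. For every ballistic $\varepsilon$-quantized $V^k$ model, and every translation-invariant unitary walk on a line without bands of constant velocity, the error in the distribution function after $n$ steps is a sum of universal profiles of height $n^{-1/\kappa}$, with an explicit integer $\kappa$. Every ballistic quantum optical random walk started at the origin has rate $n^{-1/4}$, with a constant in closed form. The slowest $V^k$ model has rate $n^{-1/(4k-4)}$. For the $V^k$ models the weak limit is strengthened to a local limit theorem and to convergence in total variation. Under a positivity condition, measurements on a single coin provide a simulation that is more accurate than the limit law by a factor $\sqrt n$.

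## I. Introduction

Discrete quantum walks on a line spread linearly in time, and their position divided by the number $n$ of steps has a weak limit [1],[2]. Such a limit survives when the coin is replaced by a fresh one every $k$ moves, as Ellinas and Smyrnakis showed for the $V^k$ models [3]. In [4] they allowed arbitrary channels $\varepsilon$ to act on the coin, introduced the quantum optical random walk (QORW), and found its limiting moments. For unitarily quantized models they also proposed to simulate the $s$-th limiting moment with $s$ coins. Related weak limits were obtained for many-coin walks in [5], and for walks with commuting Kraus operators in [6], where the characteristic function is also expanded to second order.

Finer results concern unitary walks. Airy asymptotics at the fronts are proved in e.g. [7],[8], and higher-order fronts of continuous-time walks are described in [9]. The best global estimates known to us are those of Hinrichs and Mittenbühler [10]. They obtain the bound $O(n^{-1/3})$ in the Lévy metric for unitary walks. For the two-state shift-coin walk they obtain upper and lower bounds of order $n^{-1/3}$ in the supremum metric. We know of no sharp rate for general unitary walks, or for the models of [4].

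The present work has three aims.

- The first is to find the exact exponent, constant and shape of the error, for quantized and unitary walks together (Statement 1).
- The second is to show that the limit law of [4] governs the individual site probabilities (Statement 2).
- The third is to simulate the finite-time position distribution of $\varepsilon$-quantized models with one coin (Statement 3).

Chapter II fixes the class of walks. Chapter III derives the rate and solves several examples. Chapter IV treats site probabilities, Chapter V treats simulation, and Chapter VI concludes.

## II. Quantization Rules and Velocity Bands

States are written as $\Psi(\phi)=\sum_m e^{im\phi}\Psi_m$, with measure $d\phi/2\pi$. The position operator is then $L=-i\partial_\phi$, and the conditional step is $V_{cl}(\phi)=e^{i\phi\sigma_3}$.

One step of an $\varepsilon$-quantized $V^k$ model takes a fresh coin $\rho_c$, applies $\varepsilon_1,V_{cl},\dots,\varepsilon_k,V_{cl}$, and discards the coin. The QORW is the case $k=2$, and $U$-quantization is the case of unitary $\varepsilon_j$. If $S^{(j)}_i$ are the Kraus generators of $\varepsilon_j$, the walker's Kraus operators are the scalar functions

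$$K_\alpha(\phi)=\langle e'|V_{cl}(\phi)S^{(k)}_{i_k}\cdots V_{cl}(\phi)S^{(1)}_{i_1}\rho_c^{1/2}|e\rangle ,\qquad \alpha=(e,e',i_1,\dots,i_k),\quad e,e'=\pm. \tag{1}$$

More generally, a *commuting walk* is a finite family of $N\times N$ trigonometric polynomials $K_\alpha(\phi)$, normal and mutually commuting at each $\phi$, with $\sum_\alpha K_\alpha^\dagger K_\alpha=\mathbf 1$. The case $N=1$ contains all the models (1). The case of a single Kraus operator is the general translation-invariant unitary walk of finite range.

*Bands*: Choose a point where the $K_\alpha$ have the largest number of distinct joint eigenvalues. Choose a real linear combination of the Hermitian matrices $\mathrm{Re}\,K_\alpha,\mathrm{Im}\,K_\alpha$ that separates the joint eigenvalues there. By Rellich's theorem [11], this analytic Hermitian family has eigenprojections $\Pi_j(\phi)$ analytic on $\mathbb R$. Off a discrete set they are the joint eigenprojections, so by continuity $K_\alpha=\sum_j\psi_{j,\alpha}\Pi_j$ everywhere.

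The shift $\phi\to\phi+2\pi$ permutes the labels $j$. Gluing accordingly gives a finite union of circles $\Sigma$, with local coordinate $\phi$. It carries an analytic projection $\Pi$ and an analytic unit vector $\psi=(\psi_\alpha)$. For $N=1$, $\Sigma$ is the $\phi$-circle, and $A(\phi,\phi')=\langle\psi(\phi'),\psi(\phi)\rangle$ is the kernel of [4]. We define

$$h=-i\langle\psi,\psi'\rangle,\qquad g=\|\psi'\|^2-h^2\ge0 . \tag{2}$$

Here $h$ is the velocity, called the asymptotic characteristic function in [4]. The function $g$ is a second-order coefficient of the kind computed in [6], and it vanishes for unitary walks. Throughout, the walk is assumed *ballistic*, meaning that $h$ is non-constant on each circle of $\Sigma$. For $N=1$ this says only that the limit law is not a point mass.

The initial state may be mixed, and is assumed to occupy finitely many sites. Let $f_0(\phi)$ be a purification of it, and put $f=\Pi f_0$. Then $w=\|f\|^2/2\pi$ is a probability density on $\Sigma$. For a real function $\eta$ on $\Sigma$ set

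$$\Psi[\eta](\phi)=\sum_{\text{points of }\Sigma\text{ over }\phi}\eta\, f\otimes\psi^{\otimes n},\qquad\text{so that}\qquad\langle\Psi[\eta],\Psi[\zeta]\rangle=\int_\Sigma w\,\eta\,\zeta\,d\phi .$$

The vector $\Psi[1]$ purifies the state after $n$ steps. We wish to compare

$$F_n(x)=\Pr(L\le nx)\quad\text{with}\quad F(x)=\int_{h\le x}w\,d\phi,\qquad D_n=\sup_x|F_n(x)-F(x)| .$$

The letters $C$ and $c_0$ denote positive constants independent of $n$, $x$ and the cutoff parameter $R$ used below. The letter $Z$ denotes a standard normal variable.

*Two basic relations*: Locally put $\tilde\psi=e^{-i\int h}\psi$. Then $\langle\tilde\psi,\tilde\psi'\rangle=0$ and $\|\tilde\psi'\|^2=g$. The $n$ terms in the derivative of $\tilde\psi^{\otimes n}$ are therefore orthogonal, which gives

$$\big\|L\Psi[\eta]-\Psi[nh\eta]\big\|\le C\,\big\|\,|\eta'|+(1+\sqrt{ng}\,)|\eta|\,\big\|_{L^2(\Sigma)} . \tag{3}$$

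The same orthogonality gives

$$\langle\psi(\phi),\psi(\phi+u)\rangle=e^{i\int_\phi^{\phi+u}h}\Big[1-\int_0^u\!dt\int_0^t\!dt'\,\langle\tilde\psi'(\phi+t'),\tilde\psi'(\phi+t)\rangle\Big]. \tag{4}$$

We shall also use van der Corput's lemma [12]. If $\varphi$ is real and $|\varphi^{(j)}|\ge\Lambda$ on an interval, with $j\ge2$, then

$$\Big|\int e^{i\varphi}\eta\Big|\le C_j\Lambda^{-1/j}\Big(\sup|\eta|+\int|\eta'|\Big).$$

## III. Exact Rate of the Asymptotics

*Caustics*: A caustic is a point $c\in\Sigma$ with $h'(c)=0$. There are finitely many, and at least two on each circle. Near a caustic,

$$h(c+\theta)=v_c+a\theta^p+O(\theta^{p+1}),\qquad g(c+\theta)=b\,\theta^{2q}+O(\theta^{2q+1}),$$

where $a\ne0$, $b>0$, $p\ge2$ and $q\ge0$ depend on $c$. We put $q=\infty$ if $g$ vanishes identically near $c$. Define

$$\kappa=\max_c\ \max\{p+1,\ 2(p-q)\}\ \ge3,\qquad\delta=n^{-1/\kappa}. \tag{5}$$

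For each caustic let $\beta=1$ if $p+1=\kappa$, and $\beta=0$ otherwise. Let $\gamma=1$ if $2(p-q)=\kappa$, and $\gamma=0$ otherwise. The caustic is *dominant* if $\beta=1$ or $\gamma=1$. These two indicators record whether dispersion or noise smooths the peak of the limit density at $v_c$.

Let $\nu^0_c$ be the image of Lebesgue measure $d\theta$ under $a\theta^p$. If $\beta=0$, let $\nu_c$ be the image of $d\theta$ under $a\theta^p+\gamma\sqrt b\,Z\theta^q$, averaged over $Z$. If $\beta=1$, let $\nu_c$ have the density

$$\frac1{2\pi}\,\mathbb E\,\Big|\int_{\mathbb R}\exp i\Big(\frac{a\theta^{p+1}}{p+1}+\gamma\sqrt b\,Z\frac{\theta^{q+1}}{q+1}-y\theta\Big)d\theta\Big|^2 . \tag{6}$$

We now prove, in three steps, that $F_n-F$ is governed by the differences $\nu_c-\nu_c^0$.

*Localization at the caustics*: Fix $x$, let $Q$ be the projection on $L\le nx$, and define the Hermitian form

$$\mathcal E(\eta,\zeta)=\langle\Psi[\eta],Q\Psi[\zeta]\rangle-\int_{h\le x}w\,\eta\,\zeta\,d\phi .$$

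Thus $\mathcal E(1,1)=F_n(x)-F(x)$. Let $s$ be the distance to the nearest caustic. Call a $C^1$ function $\eta$ *admissible* if $|\eta|\le2$ and $|\eta'|\le C/s$. We claim that for admissible $\eta,\zeta$ and $R\ge1$,

$$|\mathcal E(\eta,\zeta)|\le C\delta R^{-1/8}\qquad\text{if }\zeta=0\text{ on }\{s\le R\delta\}. \tag{7}$$

Remove from $\Sigma$ the caustics and the roots of $h=x$. The number of removed points is bounded independently of $x$, because $h$ is monotone between caustics. Subdivide each remaining arc geometrically towards its ends. This gives a smooth partition of unity $\tau_i$, supported on arcs $I_i$ of length $\ell_i$, with three properties:

- $I_i$ lies at distance at least $\ell_i$ from the removed points;
- $|\tau_i'|\le C/\ell_i$;
- each dyadic interval contains at most $C$ of the numbers $\ell_i$.

Put $s_i=\min_{I_i}s\ge\ell_i$ and $H_i=\max_{I_i}|h'|$. Near a caustic $|h'|$ is comparable to $s^{p-1}$. Hence $|h'|\ge c_0H_i$ within distance $\ell_i/2$ of $I_i$, where $h-x$ has no zero. Together with (5), this gives on $I_i$

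$$|h-x|\ge c_0\ell_iH_i,\qquad H_i\ge c_0s_i^{\kappa-2},\qquad\sqrt g\le CH_i\,s_i^{1-\kappa/2}. \tag{8}$$

Let $\iota_i=1$ if $h<x$ on $I_i$, and $\iota_i=0$ otherwise. We estimate $(Q-\iota_i)\Psi[\eta\tau_i]$, the part of the state found on the wrong side of $nx$. The device is the semigroup formula familiar from the operator equation $AX-XB=Y$ [13].

Suppose $\iota_i=0$, and put $\eta_t=\eta\tau_ie^{-tn(h-x)}$. The operators $Qe^{t(L-nx)}$, $t\ge0$, are contractions, and $\Psi[\eta_t]\to0$ as $t\to\infty$. Integrating the $t$-derivative of $Qe^{t(L-nx)}\Psi[\eta_t]$ therefore yields

$$Q\Psi[\eta\tau_i]=-\int_0^\infty Qe^{t(L-nx)}\big(L\Psi[\eta_t]-\Psi[nh\eta_t]\big)\,dt .$$

If $\iota_i=1$, use $1-Q$ and reverse the signs in both exponents. In either case (3) and (8) give

$$\begin{aligned}\|(Q-\iota_i)\Psi[\eta\tau_i]\|&\le C\ell_i^{1/2}\int_0^\infty\Big(\frac1{\ell_i}+tnH_i+\sqrt n\,H_is_i^{1-\kappa/2}\Big)e^{-c_0tn\ell_iH_i}\,dt\\&\le C\ell_i^{1/2}\Big(\frac{\lambda_i^2}{\ell_i^2}+\frac{\lambda_i}{\ell_i}\Big),\qquad\lambda_i=n^{-1/2}s_i^{1-\kappa/2}=\delta\,(\delta/s_i)^{\kappa/2-1}.\end{aligned}$$

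The left side is also trivially at most $C\ell_i^{1/2}$. If $s_i\ge\delta$ then $\lambda_i\le\delta^{3/2}s_i^{-1/2}$, since $\kappa\ge3$. If $s_i<\delta$ then $\ell_i\le\delta^{3/2}s_i^{-1/2}$. In both cases

$$\|(Q-\iota_i)\Psi[\eta\tau_i]\|\le C\mu_i\ell_i^{-1/2},\qquad\mu_i=\min\{\ell_i,\ \delta^{3/2}s_i^{-1/2}\}.$$

Now $\mathcal E(\eta\tau_i,\zeta\tau_j)=\langle\Psi[\eta\tau_i],(Q-\iota_j)\Psi[\zeta\tau_j]\rangle$, which is bounded by $C\mu_j(\ell_i/\ell_j)^{1/2}$. The same bound holds with $i$ and $j$ exchanged. Their geometric mean is

$$|\mathcal E(\eta\tau_i,\zeta\tau_j)|\le C\mu_i^{1/2}\mu_j^{1/2}.$$

Since $\mu_i\le\min\{\ell_i,\delta^{3/2}\ell_i^{-1/2}\}$, dyadic summation gives $\sum\mu_i^{1/2}\le C\delta^{1/2}$ and $\sum\mu_i^{1/4}\le C\delta^{1/4}$. If $\zeta\tau_j\ne0$, then $s_j\ge R\delta/2$, so $\mu_j^{1/2}\le C\delta^{1/4}R^{-1/8}\mu_j^{1/4}$. Summing over $i$ and $j$ proves (7).

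*Scaling limit at a caustic*: Let $\chi$ be smooth, even, non-increasing in $|\theta|$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\chi_R(\theta)=\chi(\theta/R)$ and $\chi_{c,R}(\phi)=\chi_R((\phi-c)/\delta)$. We fix $R$ and let $n\to\infty$. Since

$$\mathcal E(\eta,\eta)-\mathcal E(\zeta,\zeta)=\mathrm{Re}\,\mathcal E(\eta+\zeta,\eta-\zeta),$$

eq. (7) gives

$$\Big|F_n(x)-F(x)-\sum_{c,c'}\mathcal E(\chi_{c,R},\chi_{c',R})\Big|\le C\delta R^{-1/8}. \tag{9}$$

The terms with $c\ne c'$ are $O(R^2\delta^2)$. Indeed, the Abel-summed kernel of $Q$ is bounded by $2/|1-e^{i(\phi-\phi')}|$. On the supports, $|\langle f(\phi'),f(\phi)\rangle|\le C|1-e^{i(\phi-\phi')}|$. This is trivial if $c$ and $c'$ lie over different angles, and otherwise it follows from the orthogonality of different bands. So the integrand is bounded, on a domain of area $O(R^2\delta^2)$.

For $c=c'$, consider the spectral measure of $Y=(L-nv_c)/(n\delta^p)$ in the vector $\delta^{-1/2}\Psi[\chi_{c,R}]$. The operator $e^{itY}$ shifts $\phi$ by $u=t/(n\delta^p)$, and

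$$u/\delta=t\,\delta^{\kappa-p-1}\to\beta t,\qquad nu^2\delta^{2q}=t^2\delta^{\kappa-2(p-q)}\to\gamma t^2 .$$

Also $\tilde\psi'(c+\theta)=\theta^q\xi+O(\theta^{q+1})$ for some vector $\xi$ with $\|\xi\|^2=b$. Inserting $\phi=c+\delta\theta$ in (4), we find that the Fourier transform of the spectral measure converges to

$$w(c)\int\chi_R(\theta)\chi_R(\theta+\beta t)\exp\Big(iat\,\overline{\theta^p}-\tfrac12\gamma b\,t^2\big(\overline{\theta^q}\big)^2\Big)d\theta .$$

The bar denotes the average between $\theta$ and $\theta+\beta t$. This expression is the Fourier transform of $w(c)\nu_{c,R}$. Here $\nu_{c,R}$ is defined like $\nu_c$, with $d\theta$ replaced by $\chi_R^2\,d\theta$ if $\beta=0$, and by $\chi_R\,d\theta$ in (6) if $\beta=1$.

Likewise, the image of $\delta^{-1}w\chi_{c,R}^2\,d\phi$ under $(h-v_c)/\delta^p$ converges to $w(c)\nu^0_{c,R}$, where $\nu^0_{c,R}$ is the image of $\chi_R^2\,d\theta$ under $a\theta^p$. Both limits are finite measures without atoms, so the distribution functions converge uniformly. With $G_{c,R}(y)=(\nu_{c,R}-\nu^0_{c,R})((-\infty,y])$ we obtain, uniformly in $x$,

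$$\delta^{-1}\mathcal E(\chi_{c,R},\chi_{c,R})=w(c)\,G_{c,R}\big((x-v_c)/\delta^p\big)+o(1). \tag{10}$$

The two measures have equal mass, so $G_{c,R}$ is continuous and vanishes at $\pm\infty$. It is identically zero unless $c$ is dominant.

*Removal of the cutoff*: Let $\mathcal C$ be the set of dominant caustics with $w(c)>0$. For $c\in\mathcal C$ and $R'>R$, apply (7) to $\chi_{c,R'}\pm\chi_{c,R}$ and use (10). This gives $\sup|G_{c,R'}-G_{c,R}|\le CR^{-1/8}$. Hence $G_{c,R}$ converges uniformly to a continuous function $G_c$, and

$$G_c(\pm\infty)=0,\qquad dG_c=\nu_c-\nu_c^0 . \tag{11}$$

For $\beta=0$ the second relation follows by monotone convergence. For $\beta=1$ it follows by bounded convergence. The truncated integrals in (6) converge by integration by parts, and van der Corput's lemma with $j=p+1$ bounds them uniformly in $R$, $y$ and $Z$.

It remains to exclude cancellation between caustics. As $y\downarrow0$,

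$$\nu_c^0([-y,y])=2(y/|a|)^{1/p},\qquad\nu_c([-y,y])=O(y^{2/p}). \tag{12}$$

For $\beta=1$ the second estimate holds because the density is bounded. For $\beta=0$ we have $2q<p$. The probability that $|a\theta^p+\sqrt bZ\theta^q|\le y$ is then at most $C(y|\theta|^{-q})^{2/p}$ for $|\theta|\le1$, and at most $Cye^{-c_0\theta^2}$ for $|\theta|\ge1$. Both bounds are integrable in $\theta$. By (12), every $G_c$ has a negative increment over small intervals $[-y,y]$, so no positive combination of these profiles is constant.

Letting $n\to\infty$ and then $R\to\infty$ in (9) and (10), we arrive at the main result.

***Statement 1***: *For every ballistic commuting walk and every finitely supported initial state, uniformly in $x$,*

$$F_n(x)-F(x)=n^{-1/\kappa}\Big[\sum_{c\in\mathcal C}w(c)\,G_c\big(n^{p_c/\kappa}(x-v_c)\big)+o(1)\Big], \tag{13}$$

*with $\kappa$ given by (5) and $G_c$ by (11). If $\mathcal C$ is not empty, then*

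$$\lim_{n\to\infty}n^{1/\kappa}D_n=\max_{(v,p)}\ \sup_y\Big|\sum_{v_c=v,\ p_c=p}w(c)G_c(y)+\sum_{v_c=v,\ p_c<p}w(c)G_c(0)\Big|\in(0,\infty), \tag{14}$$

*where the sums run over $\mathcal C$, and $(v,p)$ runs over the pairs $(v_c,p_c)$ occurring in $\mathcal C$. For a $V^k$ model started at the origin, $w=1/2\pi$ and $\mathcal C$ is never empty.*

To read (14) from (13), note that profiles with different $v_c$ separate as $n\to\infty$. If the argument of one profile has a finite nonzero limit, then at the same velocity the arguments with smaller $p_c$ tend to $0$, and those with larger $p_c$ tend to infinity. Positivity of the limit follows from (12).

Examples from the quantized models:

*i) The QORW.* For $k=2$ and arbitrary channels, $\psi=e^{2i\phi}\xi_++\xi_0+e^{-2i\phi}\xi_-$. Normalization forces $\xi_+\perp\xi_-$ and $\langle\xi_0,\xi_+\rangle=-\langle\xi_-,\xi_0\rangle$. Hence

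$$h=h_0+h_1\cos(2\phi-\phi_0),\qquad g=T-h^2,$$

with $h_0=2\|\xi_+\|^2-2\|\xi_-\|^2$, $h_1=4|\langle\xi_0,\xi_+\rangle|$ and $T=4\|\xi_+\|^2+4\|\xi_-\|^2$. The walk is ballistic when $h_1>0$, and then all caustics have $p=2$ and $|a|=2h_1$.

The function $g$ cannot vanish at both edges $h_0\pm h_1$. That would require $h_0=0$ and $h_1^2=T$, whereas for $h_0=0$ Bessel's inequality gives $h_1^2\le T\|\xi_0\|^2<T$. Thus $\kappa=4$ for every ballistic QORW. At a dominant caustic with $a>0$,

$$G_c(y)=2a^{-1/2}\big[\mathbb E(y+\sqrt b\,Z)_+^{1/2}-y_+^{1/2}\big],$$

and the profile is reflected for $a<0$. By subadditivity of the square root, $|G_c|$ is largest at $y=0$. There $\mathbb EZ_+^{1/2}=2^{-3/4}\pi^{-1/2}\Gamma(3/4)$. Each edge carries two caustics, so for a walker started at the origin

$$\lim_{n\to\infty}n^{1/4}D_n=\frac{\Gamma(3/4)}{\pi^{3/2}}\left(\frac{T-(|h_0|-h_1)^2}{2h_1^2}\right)^{1/4}. \tag{15}$$

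The $U_{\pi/4}$ model of [4], where $U_{\pi/4}=e^{i\pi\sigma_2/4}$ and the coin is $|+\rangle$, has $h=-\cos2\phi$ and $T=2$. The bracket in (15) is then $1/2$. Its noisy version $\varepsilon=\frac12(\mathrm{id}+\mathrm{Ad}\,U_{\pi/4})$ with coin $|-\rangle$ has $h=-\frac34+\frac14\cos2\phi$ and $T=3$, and the bracket is $22$.

*ii) The slowest $V^k$ model, $k\ge2$.* Differentiating (1) shows that $h$ is the sum of the coin's $\sigma_3$ expectations at the $k$ moves. It therefore has degree at most $k-1$ in $2\phi$. In one period $h'$ has at most $2k-2$ zeros counted with multiplicity, and at least two distinct ones. So $p\le2k-2$ and $\kappa\le4k-4$.

This bound is attained. Take a pure coin, and let $\varepsilon_1$ rotate its Bloch vector to the equator. For $j\ge2$ let $\varepsilon_j$ be the rotation by a small equatorial vector $\omega_j\in\mathbb R^2$. At $\omega=0$ we have $g=k^2$, and the Bloch vector $\mathbf n_j$ entering $\varepsilon_j$ has turned through $2(j-1)\phi$. Hence

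$$h=\sum_{j=2}^k(k-j+1)(\omega_j\times\mathbf n_j)_3+O(|\omega|^2).$$

The map from $\omega$ to the $2k-2$ non-constant real Fourier coefficients of $h$ thus has invertible derivative at $0$. By the inverse function theorem, for small $t>0$ there is a model with $h=\mathrm{const}+t\cos^{2k-2}\phi$ and $g>0$. It has $\kappa=4k-4$. The worst rate among ballistic $V^k$ models is therefore exactly $n^{-1/(4k-4)}$.

Example from the unitary walks:

*iii)* Here $g=0$, so $\kappa=1+\max_cp_c$ for any coin dimension. When $\kappa=3$ and $a>0$, eq. (6) gives

$$G_c(a^{1/3}y)=2a^{-1/3}\Big[\pi\int_{-\infty}^y\mathrm{Ai}(-t)^2dt-y_+^{1/2}\Big].$$

For a two-state shift-coin walk with nonzero coin entries, the eigenphases are $\pm\Omega$ up to shifts, where $\cos\Omega=\varrho\cos\phi$ and $0<\varrho<1$. Then $\Omega''=\varrho(1-\varrho^2)\cos\phi/\sin^3\Omega$ has simple zeros, shared by both bands. For a mixture of single-site states the two band weights add up to $1/2\pi$, so $\mathcal C$ is not empty. The two-sided $n^{-1/3}$ bound of [10] is thus sharpened to the limit (14).

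## IV. Site Occupation Probabilities

The site probabilities of the Hadamard walk keep oscillating about the limit density [7]. We now show that renewal of the coin removes these oscillations at all but finitely many velocities.

Let $N=1$ and $\psi=\sum_j\xi_je^{ij\phi}$. Let $j_0$ be the least exponent present, and $r$ the greatest common divisor of the differences of the exponents. Different residue classes modulo $r$ never interfere in the site probabilities $P^{(n)}_m$, so we take the initial state supported in $r\mathbb Z$. For the derivation we relabel sites so that $j_0=0$ and $r=1$. Then $\psi=\sum_{j=0}^J\xi_jz^j$ with $z=e^{i\phi}$ and $\xi_0,\xi_J\ne0$.

*Nodes*: A node is a pair $\phi\ne\phi'$ with $|A(\phi,\phi')|=1$, that is, a pair of momenta whose coherence is never damped. We claim that there are finitely many.

Put $\mathcal P(z)=\sum_{j,l}\xi_j\xi_l^\dagger z^{j-l}$, which equals $|\psi\rangle\langle\psi|$ on the unit circle. The nodes lie in the proper algebraic subset

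$$\mathcal S=\{(z,z'):\mathcal P(z)=\mathcal P(z')\}\subset(\mathbb C\setminus\{0\})^2 ,$$

which is a finite union of points and irreducible curves.

Normalization gives $\xi_0\perp\xi_J$. The leading terms of $\mathcal P$, namely $z^J\xi_J\xi_0^\dagger$ at infinity and $z^{-J}\xi_0\xi_J^\dagger$ at zero, thus have linearly independent coefficients. So if one coordinate on $\mathcal S$ tends to $0$ or $\infty$, the other tends to the same end, and $|z'/z|\to1$. Consequently $z'/z$ is bounded on $\mathcal S$.

A non-constant regular function on an irreducible curve omits only finitely many values. Every curve in $\mathcal S$ is therefore a line $z'=\omega z$, with $|\omega|=1$. On such a line $\psi(\omega z)$ equals $\psi(z)$ times the Laurent polynomial $\langle\psi(z),\psi(\omega z)\rangle$. Comparing the lowest and highest powers shows that this polynomial is $1$. Then $\omega^j=1$ whenever $\xi_j\ne0$, so $\omega=1$. The diagonal is the only curve in $\mathcal S$, and the claim follows.

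Let $\mathcal X$ be the finite set consisting of the caustic velocities $v_c$ and of the values $h(\phi)$ at nodes with $h(\phi)=h(\phi')$.

*Local limit*: Let $m/n\to x\notin\mathcal X$. The roots $\phi_j$ of $h=m/n$ are simple. Let $d$ be the distance to them, with $d=1$ if there are none. Then $|h-m/n|\ge c_0d$. We have $P_m^{(n)}=\|\Psi[1]_m\|^2$, where

$$\Psi[\eta]_m=\frac1{2\pi}\int e^{i\int_0^\phi(nh-m)}\,\eta\,f\otimes\tilde\psi^{\otimes n}\,d\phi .$$

Split $1=\sum_j\eta_j+\eta_*$, with $\eta_j=\chi_R(\sqrt n(\phi-\phi_j))$.

For $l=1,2$ we have $\|\partial_\phi^l\tilde\psi^{\otimes n}\|\le Cn^{l/2}$. For $l=2$ this holds because terms with $\tilde\psi'$ in different pairs of tensor factors are orthogonal. Integrate by parts twice against the exponential in $\Psi[\eta_*]_m$. Boundary terms cancel by periodicity, and each integration gains a factor $C/(\sqrt n\,d)$. Therefore

$$\|\Psi[\eta_*]_m\|\le C\int_{d\ge R/\sqrt n}\frac{d\phi}{nd^2}\le\frac C{R\sqrt n}.$$

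For $i\ne j$ the product $\langle\Psi[\eta_i]_m,\Psi[\eta_j]_m\rangle$ is exponentially small, since $|A|\le1-c_0$ on the supports.

For $i=j$, insert $\phi=\phi_j+\theta/\sqrt n$ in (4). With $w,h',g$ evaluated at the limiting root,

$$n\|\Psi[\eta_j]_m\|^2\to\frac w{2\pi}\iint\chi_R(\theta)\chi_R(\theta')\,e^{\frac i2h'(\theta^2-\theta'^2)-\frac g2(\theta-\theta')^2}d\theta\,d\theta'=\frac w{2\pi}\,\mathbb E\Big|\int\chi_R\,e^{\frac i2h'\theta^2+i\sqrt gZ\theta}d\theta\Big|^2 .$$

As $R\to\infty$ this tends to $w/|h'|$, by the Fresnel integral and van der Corput's bound. Summing over the roots gives $nP^{(n)}_m\to F'(x)$.

The probability densities $x\mapsto nP^{(n)}_{\lceil nx\rceil}$ thus converge almost everywhere to the probability density $F'$. By Scheffé's lemma they converge in $L^1$. Restoring the original site labels, we have proved the following.

***Statement 2***: *Consider any ballistic $\varepsilon$-quantized $V^k$ model, with initial state finitely supported in $r\mathbb Z$. For $m\in nj_0+r\mathbb Z$,*

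$$nP_m^{(n)}-rF'(m/n)\to0,$$

*uniformly for $m/n$ in compact sets disjoint from the finite set $\mathcal X$. Moreover*

$$\sum_{m\in nj_0+r\mathbb Z}\Big|P_m^{(n)}-F\Big(\frac mn\Big)+F\Big(\frac{m-r}n\Big)\Big|\to0 .$$

*iv) Fringes at a node.* The node velocities cannot be dropped from $\mathcal X$. The $U_{\pi/4}$ model of example *i)* has $r=2$ and

$$A=\cos^2\phi_--i\cos\phi_+\sin\phi_-,\qquad\phi_\pm=\phi\pm\phi'.$$

The pair $(\pi/4,-\pi/4)$ is a node with both velocities zero. Near it, with $u=\phi_--\pi/2$,

$$A=-i\exp\big(-\tfrac12\phi_+^2-\tfrac12(1-2i)u^2+O(u^4+\phi_+^4)\big).$$

The cross terms in the preceding derivation are now Gaussian integrals, and the other terms are unchanged. For a start at the origin and even $m=O(\sqrt n)$ we obtain

$$P_m^{(n)}=\frac2{\pi n}\Big[1+(-1)^{m/2}\,\mathrm{Re}\Big(\frac{(-i)^n}{\sqrt{1-2i}}\,e^{-m^2/(2n(1-2i))}\Big)+o(1)\Big].$$

Interference fringes of order-one contrast therefore persist in a central window of width $\sqrt n$, although the coin is discarded at every step.

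## V. Quantum Simulation of Finite-Time Statistics

*Single-coin measurements*: Replace the walker by a classical phase $\phi$, and run the sequence $\varepsilon_1,e^{i\phi\sigma_3},\varepsilon_2,\dots$ on one coin. Let $M_j(\phi)$ be the mean outcome when $\sigma_3$ is measured just after $\varepsilon_j$. For $i<j$, let $M_{ij}(\phi)$ be the mean product of outcomes when $\sigma_3$ is measured projectively after $\varepsilon_i$ and after $\varepsilon_j$ only.

By (1), $-i\psi'=\sum_j\psi^{(j)}$, where $\psi^{(j)}$ is the unit vector with $\sigma_3$ inserted at the $j$-th move. Summing over Kraus indices gives $\langle\psi,\psi^{(j)}\rangle=M_j$.

Similarly, $\mathrm{Re}\langle\psi^{(i)},\psi^{(j)}\rangle$ is obtained by replacing the coin state $\rho$ at move $i$ with $\frac12(\sigma_3\rho+\rho\sigma_3)$, and tracing against $\sigma_3$ at move $j$. The replacement equals $P_+\rho P_+-P_-\rho P_-$, where $P_\pm=|\pm\rangle\langle\pm|$, so the result is $M_{ij}$. For arbitrary channels, then,

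$$h=\sum_jM_j,\qquad g=k+2\sum_{i<j}M_{ij}-h^2 . \tag{16}$$

The functions $M_j$ and $M_{ij}$ have degree less than $k$ in $2\phi$, so $2k-1$ phase settings determine them. As in [4], we regard these expectation values as known exactly. The simulator draws $\phi$ with density $w$, draws $Z$ independently, and outputs

$$\hat X_n=nh(\phi)+\sqrt{ng(\phi)}\,Z .$$

*Accuracy*: Assume $g>0$ everywhere, as holds in both models of example *i)*. Then $\kappa=2p$, where $p$ is now the largest order of a caustic. By (4), for $|u|\le u_0$ with $u_0$ small,

$$A(\phi+\tfrac u2,\phi-\tfrac u2)=e^{iuh-u^2g/2+u^3B},\qquad\tfrac1{2\pi}\langle f(\phi-\tfrac u2),f(\phi+\tfrac u2)\rangle=w+uw_1,$$

with $B$ and $w_1$ smooth in $(\phi,u)$. The characteristic functions of $L$ and $\hat X_n$ therefore differ by $\int e^{inuh}\Delta\,d\phi$, where

$$\Delta=e^{-ngu^2/2}\big[(w+uw_1)e^{nu^3B}-w\big],\qquad|\Delta|+|\partial_\phi\Delta|\le C|u|e^{-c_0nu^2}.$$

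Apply van der Corput's lemma near the caustics, and integrate by parts elsewhere. The difference is then at most $C|u|\,|nu|^{-1/p}e^{-c_0nu^2}$. In the same way $|\mathbb Ee^{iu\hat X_n}|\le C|nu|^{-1/p}e^{-c_0nu^2}$ for all $u$, which bounds the density of $\hat X_n$ by Fourier inversion.

Esseen's inequality [14] bounds the supremum distance of two distribution functions by two terms. The first is $\pi^{-1}\int_{-u_0}^{u_0}|u|^{-1}|\cdot|\,du$ applied to the difference of their characteristic functions. The second is $24/(\pi u_0)$ times the maximal density of one of them. Here both terms are at most

$$C\int_{\mathbb R}|nu|^{-1/p}e^{-c_0nu^2}du=Cn^{-1/2-1/\kappa}.$$

Conversely, let $c\in\mathcal C$. If $|\phi-c|\le\delta$ and $|Z|\le1$, then $|\hat X_n-nv_c|\le C\sqrt n$, and this event has probability at least $c_0\delta$. By the bound just proved, for large $n$ the walker lies in the same window with probability at least $c_0\delta/2$. Some site then has probability of order at least $\delta/\sqrt n$. A continuous distribution function must miss a jump by at least half its height.

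***Statement 3***: *For every ballistic $\varepsilon$-quantized $V^k$ model with $g>0$, and every finitely supported initial state,*

$$\sup_y\big|\Pr(L\le y)-\Pr(\hat X_n\le y)\big|\le Cn^{-1/2-1/\kappa}.$$

*If $\mathcal C$ is not empty, no continuous law approximates the walker's position to a better order.*

For the two models of example *i)* the simulator has error of order $n^{-3/4}$. By (15), any scheme that reproduces only the limit law has error of order $n^{-1/4}$.

## VI. Conclusions

The approach of a quantized walk to its limit is decided at the caustics, where dispersion, with index $p+1$, competes with noise, with index $2(p-q)$. The rate $n^{-1/3}$ of the two-state unitary walk and the rate $n^{-1/4}$ of the QORW are two cases of one formula. Renewal of the coin also gives convergence in total variation, while fringes can persist at finitely many velocities. The two functions $h$ and $g$ that fix the rate are measurable on a single two-level atom.

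Two cases remain open. If the initial state has no weight at any dominant caustic, eq. (13) gives only $D_n=o(n^{-1/\kappa})$. Noisy walks whose coin is never renewed generally have non-commuting Kraus operators, and are not covered.

## References

[1] N. Konno, Quantum Inf. Process. **1**, 345 (2002).

[2] G. Grimmett, S. Janson and P. F. Scudo, Phys. Rev. E **69**, 026119 (2004).

[3] D. Ellinas and I. Smyrnakis, J. Opt. B **7**, S152 (2005).

[4] D. Ellinas and I. Smyrnakis, *Quantum optical random walk: quantization rules and quantum simulation of asymptotics*, arXiv preprint (November 2006).

[5] E. Segawa and N. Konno, *Limit theorems for quantum walks driven by many coins*, arXiv:0807.5074.

[6] A. Ahlbrecht, H. Vogts, A. H. Werner and R. F. Werner, *Asymptotic evolution of quantum walks with random coin*, J. Math. Phys. **52**, 042201 (2011).

[7] T. Sunada and T. Tate, J. Funct. Anal. **262**, 2608 (2012).

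[8] Z. Chen and H. Jiang, *Logarithm laws for discrete-time quantum walks*, arXiv:2612.30755; F. Kuyanov, M. Drmota, M. Skopenkov and A. Ustinov, *Quantum walks and conformal mappings*, arXiv:2611.30403.

[9] H. Bhandari and P. Durganandini, arXiv:1903.07838 and arXiv:2101.11240.

[10] B. Hinrichs and P. Mittenbühler, *On the optimal rate of convergence for translation-invariant 1D quantum walks*, arXiv:2511.13409.

[11] T. Kato, *Perturbation Theory for Linear Operators* (Springer), Ch. II, §6.

[12] E. M. Stein, *Harmonic Analysis* (Princeton, 1993), Ch. VIII, §1.

[13] R. Bhatia and P. Rosenthal, Bull. London Math. Soc. **29**, 1 (1997).

[14] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley), Ch. XVI, §3.
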